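# The Batalin–Vilkovisky algebra of a finite complete intersection over an arbitrary ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang computed the Batalin–Vilkovisky (BV) algebra $HH^*(A)$ for truncated polynomial rings $A$ over $\mathbb Z$ and over fields. We compute it for every module-finite algebra $R[x_1,\dots,x_n]/(f_1,\dots,f_n)$, over every commutative ring $R$ and for every Frobenius form. The BV operator is a divergence operator corrected by exponentials of parts of the Hessian of $\sum t_jf_j$. The corrections can be removed when small primes are invertible, but they act nontrivially in every positive characteristic. The proof rests on a closed formula for Connes' operator on flat complete intersections of any dimension.

## 1. Introduction

Let $R$ be a commutative ring and $A$ a commutative $R$-algebra that is finitely generated and projective as a module. A *Frobenius form* is a generator $\lambda$ of $\operatorname{Hom}_R(A,R)$ as a free $A$-module of rank one. Let $C(A)$ be the normalized Hochschild chain complex, with boundary $b$ and Connes operator $B$. The Hochschild cochain complex is $\operatorname{Hom}_A(C(A),A)$. By Tradler [Tr] and Menichi [Me], the rule
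$$\lambda\circ\Delta\phi=-\lambda\circ\phi\circ B \tag{1}$$
makes $HH^*(A)=HH^*(A,A)$ a BV algebra. Up to sign, the Gerstenhaber bracket is the failure of $\Delta$ to be a derivation. The sign in (1) is chosen to agree with Yang's formulas.

### Previous results

Yang [Ya] computed this BV algebra for $A=R[x]/(x^{m+1})$, with $R=\mathbb Z$ or a field. Le and Zhou [LZ] treated tensor products over a field. Angel and Duarte [AD] treated group rings of abelian groups, and tensor products over more general rings. The finite complete intersections computed in this way are tensor products of special one-variable algebras.

For a general complete intersection, the additive structure of Hochschild (co)homology is due to Wolffhardt [Wo] and Guccione–Guccione [GG]. Buchweitz and Roberts [BR] showed that the cup product comes from a Clifford algebra.

In characteristic zero, $B$ is the de Rham differential of a model. See Burghelea–Vigué-Poirrier [BV], and Briggs–Walker [BW] for the formulation with the potential $\sum t_jf_j$. Over a general ring, Cortiñas [Cor] relates cyclic homology to a divided power de Rham complex by a spectral sequence, and proves degeneration in embedding dimension at most two. I know of no earlier closed formula for $B$ or $\Delta$ on general complete intersections over $\mathbb Z$ or in small characteristic.

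### Notation

Put $P=R[x_1,\dots,x_n]$, $A=P/(f_1,\dots,f_c)$ and
$$W=t_1f_1+\dots+t_cf_c.$$
Order the variables as
$$(z_{1-c},\dots,z_0,z_1,\dots,z_n)=(t_1,\dots,t_c,x_1,\dots,x_n).$$
Write $\partial_a=\partial/\partial z_a$, $W_a=\partial_aW$, $W_{lm}=\partial_l\partial_mW$, and so on. Let $\partial_a^{[2]}$ be the divided second derivative, $z_a^d\mapsto\binom d2z_a^{d-2}$.

Suppose that $c=n$ and that $A$ is a finitely generated $R$-module. We then call $A$ a *finite complete intersection*. Such an $A$ is projective over $R$, and the Koszul complex of $f$ resolves it [St, Tag 00SW]. The Grothendieck residue
$$\lambda(g)=\operatorname{Res}\begin{bmatrix}g\,dx_1\cdots dx_n\\ f_1,\dots,f_n\end{bmatrix}$$
is a Frobenius form on $A$ (see Section 5).

Take one odd variable $\xi_a$ for each $z_a$. Put $e_j=\xi_{j-n}$ and $\theta_a=\partial/\partial\xi_a$. Define
$$K=P[t]\otimes\Lambda(e_1,\dots,e_n,\xi_1,\dots,\xi_n),\qquad D=\sum_aW_a\theta_a.$$
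The cohomological degrees of $e_j,x_i,\xi_i,t_j$ are $-1,0,1,2$. Since $De_j=f_j$, the projection
$$K\longrightarrow\bar K=K/(e,f)=A[t]\otimes\Lambda(\xi_1,\dots,\xi_n)$$
is a quasi-isomorphism: filter by the number of factors $\xi_1,\dots,\xi_n$. Using increasing monomials as a basis, identify $\bar K$ with the Clifford algebra over $A[t]$ with relations
$$\xi_i^2=\partial_i^{[2]}W,\qquad \xi_i\xi_l+\xi_l\xi_i=W_{il}. \tag{2}$$

Finally, put
$$E_a=\sum_{l<a<m}W_{lm}\theta_l\theta_m.$$
This is a sum of commuting terms of square zero. Its divided power $E_a^{(k)}$ is the $k$-th elementary symmetric function of those terms. Thus $\exp(E_a)=\sum_kE_a^{(k)}$ is a finite sum without denominators. We use the same convention for similar expressions.

### New results

**Theorem 1.** *Let $A$ be a finite complete intersection over any commutative ring. There is an explicit isomorphism $HH^*(A)\cong H(\bar K)=H(K)$ under which the cup product is induced by (2), and the BV operator of the residue form is induced by*
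$$\boxed{\ \Delta_W=\sum_a\frac{\partial^2}{\partial\xi_a\,\partial z_a}\circ\exp\Big(\sum_{l<a<m}\frac{\partial^2W}{\partial z_l\,\partial z_m}\,\frac{\partial}{\partial\xi_l}\frac{\partial}{\partial\xi_m}\Big).\ }$$
*Every other Frobenius form is $\lambda(g\,\cdot)$ with $g\in A^\times$, and its BV operator is $g^{-1}\Delta g$.*

The product is that of [BR]. We rederive it because the product and $\Delta$ must be computed under the same isomorphism.

If the $x_i$ have even degrees and the $f_j$ are homogeneous, no signs change and the isomorphism respects internal degrees. So Theorem 1 covers the integral cohomology rings of all complex Grassmannians and partial flag manifolds. Yang's theorem is the case $n=1$, $f=x^{m+1}$.

Write $\Delta_W=\sum_k\Delta_k$, where $\Delta_k=\sum_a\theta_a\partial_a\circ E_a^{(k)}$. Then $\Delta_0$ is the divergence of polyvector fields.

**Theorem 2.**

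(a) *On $H(K)$ we have $\Delta_k=0$ for $2k+1>n$, and $(k^2-1)\Delta_k=0$ for $k\ge2$. In particular, $\Delta=\Delta_0$ over every ring when $n\le2$.*

(b) *Let $\Theta=\sum_{1\le l<m}W_{lm}\theta_l\theta_m$. If $2$ and $\lceil n/2\rceil!$ are invertible in $R$, then $e^{-\Theta/2}\Delta e^{\Theta/2}=\Delta_0$ on $H(K)$. If $n!$ is also invertible, then $HH^*(A)$ is isomorphic as a BV algebra to $H(K)$ with the exterior product and the divergence.*

(c) *For every prime $p$ there is a finite complete intersection over $\mathbb F_p$ with $\Delta_{p-1}\ne0$ on $H(K)$. For this algebra, $e^{-G}\Delta e^{G}\neq\Delta_0$ on $H(K)$ for every $G=\sum_{1\le l<m}g_{lm}\theta_l\theta_m$ with $g_{lm}\in\sum_jt_jP$.*

Part (c) excludes changes of basis of the kind used in (b). It makes no assertion about arbitrary abstract isomorphisms.

Theorem 1 is deduced from a result that holds for any $c$. Let $M$ be the module of differential forms on $R[t^{\pm1},x]$, modulo the sum over $j$ of the submodules of forms with no pole along $t_j=0$. Give $M$ the differential $dW\wedge$.

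**Theorem 3.** *Suppose that $A$ is flat over $R$ and is resolved by the Koszul complex of $f_1,\dots,f_c$. There is an explicit quasi-isomorphism $\Phi:M\to C(A)$ such that $B\Phi$ is chain homotopic to $\Phi\mathcal B$, where*
$$\mathcal B=\sum_a\exp(\mathcal E_a)\,dz_a\,\partial_a,\qquad \mathcal E_a=\sum_{l<a<m}W_{lm}\,dz_m\,dz_l.$$

Section 7 writes out the one-variable case for every monic polynomial. It also shows that twisting the duality gives the integral string topology BV algebra of every $\mathbb CP^m$.

Our comparison map is a several-variable version of Yang's. Ordering the variables to avoid denominators is also the method behind the product formulas of [BR] and Shklyarov [Sh].

## 2. Hochschild chains of a polynomial ring

For a commutative $R$-algebra $Q$, write elements of $C_k(Q)$ as $g_0[g_1|\cdots|g_k]$. We denote the shuffle product by juxtaposition. It makes $(C(Q),b)$ a strictly graded-commutative dg $Q$-algebra with divided powers. For $w\in C_2(Q)$, put $e^w=\sum_kw^{(k)}\in\prod_kC_k(Q)$.

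The identities with divided powers in this section and the next commute with base change. It therefore suffices to check them when $R$ is the polynomial ring over $\mathbb Z$ on the coefficients of the $f_j$. The chain modules of polynomial and Laurent polynomial rings are then torsion-free, and $w^{(k)}=w^k/k!$.

The chain $B(g_0[g_1|\cdots|g_k])$ is the sum of the cyclic rotations of $[g_0|\cdots|g_k]$, each with the sign of the permutation. Consequently
$$B(w\,[g])=(Bw)\,[g],\qquad\text{equivalently}\qquad B([g]\,w)=-[g]\,Bw. \tag{3}$$
Indeed, both sides of the first identity are the signed sum of all words obtained by inserting $g$ into a rotation of $(g_0,\dots,g_k)$.

From now on put $S=R[t^{\pm1}]$ and $Q=S\otimes P$. Let $\epsilon:\Omega_Q\to C(Q)$ be the $Q$-algebra map with $\epsilon(dz_a)=[z_a]$. Its image consists of cycles. Define
$$s_a(g_0[g_1|\cdots|g_k])=g_0\,\partial_ag_1\,[g_2|\cdots|g_k],$$
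$$\pi(g_0[g_1|\cdots|g_k])=\sum_{a_1<\dots<a_k}g_0\,\partial_{a_1}g_1\cdots\partial_{a_k}g_k\;dz_{a_1}\cdots dz_{a_k}.$$

The operator $s_a$ is an odd derivation of the shuffle product, and it anticommutes with $b$ by the Leibniz rule. Hence $1+dz_as_a$ is a dg algebra automorphism of $\Lambda(dz)\otimes C(Q)$. The map $\pi$ is obtained by applying these automorphisms in increasing order of $a$ and then projecting to bar length zero. So $\pi$ is a $Q$-algebra map, with
$$\pi b=0,\qquad \pi\epsilon=1,\qquad \pi[g]=dg.$$

Write $\epsilon_x,\pi_x$ for the same maps for $P$. By the Hochschild–Kostant–Rosenberg theorem for polynomial rings [Lo, 3.2.2], they are inverse $P$-linear homotopy equivalences between $(\Omega_P,0)$ and $C(P)$.

Write each monomial in $z$ as a product of variables $v_1v_2\cdots v_d$ in weakly **decreasing** order. Define an $R$-linear map $\eta:R[z]\to C_2(Q)$ by
$$\eta(v_1\cdots v_d)=\sum_{s=2}^dv_{s+1}\cdots v_d\,[v_1\cdots v_{s-1}\,|\,v_s]. \tag{4}$$
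It satisfies
$$b\eta(g)=\epsilon(dg)-[g],\qquad s_m\eta(g)=\partial_m^{[2]}g\,[z_m]+\sum_{l<m}\partial_l\partial_mg\,[z_l],\qquad \pi\eta(g)=0. \tag{5}$$
The first identity telescopes from $b[u|v]=u[v]-[uv]+v[u]$. The second counts pairs consisting of an occurrence of $z_m$ and a later letter. The third follows from the second.

The next lemma is the source of the correction terms.

**Lemma 4.** *For $\omega\in\Omega_Q$ we have $\pi B\big(e^{\eta(W)}\epsilon(\omega)\big)=\mathcal B\omega$.*

*Proof.* By definition,
$$\pi B(g_0[g_1|\cdots|g_k])=\sum\partial_{a_0}g_0\cdots\partial_{a_k}g_k\;dz_{a_0}\cdots dz_{a_k},$$
summed over all tuples that are cyclic rotations of strictly increasing tuples. Let $\pi_a$ be defined like $\pi$, but omitting $a$ and using the order
$$a+1,\ \dots,\ n,\ 1-c,\ \dots,\ a-1.$$
It is again an algebra map. Let $\partial_a^0$ differentiate only the coefficient $g_0$; this is an even derivation of the shuffle product. Grouping the tuples by $a=a_0$ gives
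$$\pi B=\sum_adz_a\,\pi_a\,\partial_a^0.$$

Consider $\pi_a[v_1\cdots v_{s-1}|v_s]$ for a term of (4), with $v_s=z_l$. It can be nonzero only if some $m>l$ precedes $l$ in the rotated order, which means $l<a<m$. By (5), therefore, $\pi_a\eta(W)=\mathcal E_a$.

The coefficient $v_{s+1}\cdots v_d$ of a contributing term involves only variables of index at most $l<a$. Hence $\pi_a\partial_a^0\eta(W)=0$. Finally, $dz_a\,\pi_a\partial_a^0\epsilon(\omega)=dz_a\,\partial_a\omega$. The Leibniz rule now gives the lemma. ∎

## 3. Proof of Theorem 3

Let $S_j\subset S$ be the subring of elements with no pole along $t_j=0$, and put $L=\Omega_S/\sum_j\Omega_{S_j}$. Then $M=L\otimes\Omega_P$. The module $L$ has basis $t^{-\alpha-\mathbf 1}dt_J$, where $\alpha\in\mathbb N^c$, $\mathbf 1=(1,\dots,1)$ and $J\subset\{1,\dots,c\}$. Put
$$y^{(\alpha)}=t^{-\alpha-\mathbf 1}dt_1\cdots dt_c,$$
and let $\Gamma\subset L$ be the span of these elements. Let $\operatorname{res}:L\to R$ be the coefficient of $y^{(0)}$. It vanishes on exact forms.

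Give $t_j,dt_j,dx_i$ the homological degrees $-2,-1,1$, and shift so that $y^{(0)}$ has degree zero. Then $L$ is nonnegatively graded and has finite rank in each degree.

**Step 1: an intermediate complex.** On the graded-commutative algebra $\Omega_S\otimes C(P)$, consider the differential $b+\nu$, where $\nu$ denotes left multiplication by
$$\nu=\sum_j\big(f_j\,dt_j+t_j[f_j]\big).$$
Let $N=L\otimes C(P)$ be the quotient complex. Define
$$\rho:N\to C(A),\qquad \rho(w\,\omega)=\operatorname{res}(\omega)\,\bar w\qquad(w\in C(P),\ \omega\in L),$$
where $\bar w$ is the image of $w$ in $C(A)$. This is a chain map, because $f_j$ and $[f_j]$ vanish in $C(A)$.

Since $\pi_x\nu=dW$, the map $\pi_x:N\to M$ is a chain map. Put $h=\sum_jt_j\eta(f_j)$ and
$$\iota_x=e^h\epsilon_x:M\to N.$$
The sum is finite because the $t_j$ act locally nilpotently on $L$. By (5), $bh+\nu=\epsilon_x(dW)$ and $\pi_xh=0$. So $\iota_x$ is a chain map and $\pi_x\iota_x=1$.

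Give $t_j$ and $dt_j$ weight one. The module $L$ has weights at most zero, and $\nu$ raises weight by one. The subcomplexes of weight at least $-k$ form an exhaustive increasing filtration starting from zero. On its graded pieces, $\pi_x$ is the Hochschild–Kostant–Rosenberg equivalence. Thus $\pi_x$ is a quasi-isomorphism of nonnegatively graded free $R$-complexes, and hence a homotopy equivalence. It follows that
$$\iota_x\pi_x\simeq1_N. \tag{6}$$

**Step 2: lifting $B$ to $N$.** Define $\pi_t:C(Q)\to\Omega_S\otimes C(P)$ as follows. First apply $1+dz_as_a$ for $a=1-c,\dots,0$, in this order. Then apply the projection $C(Q)\to S\otimes C(P)$ that moves all powers of $t$ into the coefficient. The result is a dg algebra map with $\pi_t[W]=\nu$ and $\pi_x\pi_t=\pi$.

In the other direction, let $\epsilon_t(w\,\omega)=w\,\epsilon(\omega)$ for $w\in C(P)$ and $\omega\in\Omega_S$. Put
$$\kappa=\sum_j[f_j|t_j],\qquad \iota_t=e^\kappa\epsilon_t.$$
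Since $b\kappa=\epsilon_t(\nu)-[W]$, we have
$$(b+[W])\,\iota_t=\iota_t\,(b+\nu),\qquad \pi_t\,(b+[W])=(b+\nu)\,\pi_t.$$
By (3), $B$ anticommutes with $b+[W]$. Hence $B_N=\pi_tB\iota_t$ anticommutes with $b+\nu$.

On a word, $\pi_t$ differentiates an initial segment with respect to distinct variables $t_j$. A letter $t_j$ outside that segment gives zero, by normalization. A letter from $P$ inside the segment also gives zero. Every word arising from $\kappa^{(k)}$ contains at least $k$ letters from $\{t_j\}$ and at least $k$ letters from $\{f_j\}$. So only $k\le c$ contributes, and $B_N$ is a finite sum. The construction preserves each $\Omega_{S_j}\otimes C(P)$, so $B_N$ acts on $N$.

We claim that
$$\rho B_N=B\rho. \tag{7}$$
The terms with $k\ge1$ retain a letter $f_j$, so $\rho$ kills them. For $k=0$, let $g\in S$ and $w\in C(P)$. By (3) and multiplicativity,
$$\pi_tB\epsilon_t(w\,g\,dt_J)=\pi_t\big(B(gw)\big)\,dt_J=(g\,Bw+dg\;w)\,dt_J.$$
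The second equality holds because only the letter containing $g$ depends on $t$, and it comes first only in the trivial rotation. Since $dg\,dt_J$ has zero residue, (7) follows.

**Step 3: the formula.** Put $\Phi=\rho\iota_x$. By (6) and (7),
$$B\Phi=\rho B_N\iota_x\simeq\Phi\circ(\pi_xB_N\iota_x).$$
The $t_j$ are the smallest variables, so (4) gives $\eta(W)=h+\kappa$. Before passing to quotients we therefore have
$$\pi_xB_N\iota_x=\pi B\,e^{\eta(W)}\epsilon.$$
Only finitely many terms contribute, since $\Omega_Q$ has bounded form degree. By Lemma 4, this operator is $\mathcal B$.

**Step 4: $\Phi$ is a quasi-isomorphism.** Let $\bar M=(A\otimes_P\Omega_P)\otimes\Gamma$, with differential $\sum_jt_j\,df_j$. Map $M$ to $\bar M$ by taking the component of top degree in $dt$ and reducing modulo $f$. This is a quasi-isomorphism: after filtering by degree in $dx$, the remaining differential $\sum f_jdt_j$ is the Koszul differential.

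The map $\Phi$ factors through
$$\bar\Phi:\bar M\to C(A),\qquad \bar\Phi(\omega\,y^{(\alpha)})=\epsilon_x(\omega)\prod_j\eta(f_j)^{(\alpha_j)}.$$

We now use Tate's resolution [Ta; BR, §§2–3]. Under our hypotheses, $A$ is resolved over $A^e=A\otimes A$ by the dg algebra with exterior generators $dx_i$, divided power generators $y_j$, and differential
$$dx_i\mapsto x_i\otimes1-1\otimes x_i,\qquad y_j\mapsto\nabla f_j.$$
Here $\nabla(v_1\cdots v_d)=\sum_s(v_1\cdots v_{s-1}\otimes v_{s+1}\cdots v_d)\,dv_s$.

Map this algebra to the normalized bar resolution, preserving products and divided powers. Send $dx_i$ to $1[x_i]1$. Send $y_j$ to the expression (4) for $f_j$, with each coefficient placed on the right of its bracket. The telescoping used in (5) shows that this is a chain map. It is a map of flat $A^e$-resolutions of $A$ lifting the identity. Applying $A\otimes_{A^e}-$ therefore gives a quasi-isomorphism, and the resulting map is $\bar\Phi$. ∎

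## 4. Operator identities

From now on $A$ is a finite complete intersection. In this section we work in the Weyl algebra on the $z_a,\partial_a$, tensored with the exterior algebra on the $\theta_a$. Call this algebra $\mathcal O$. Brackets are graded commutators, and $T\simeq T'$ means $T-T'\in[D,\mathcal O]$.

**Lemma 5.** *We have $[D,\Delta_k]=0$ for all $k$. Moreover $2\Delta_1\simeq-[\Delta_0,\Theta]$, and $(k^2-1)\Delta_k\simeq0$ for $k\ge2$.*

*Proof.* Put
$$u_a=\theta_a\partial_a,\qquad U_a=\sum_{l\le a}u_l,\qquad F_a=\sum_{l\le a<m}W_{lm}\theta_l\theta_m.$$
Then $F_{-n}=F_n=0$, and
$$[D,u_a]=\sum_mW_{am}\theta_a\theta_m=F_a-F_{a-1},\qquad [D,U_a]=F_a.$$
Both $F_a$ and $F_{a-1}$ differ from $E_a$ by multiples of $\theta_a$. Hence
$$(F_a-F_{a-1})E_a^{(k)}=F_a^{(k+1)}-F_{a-1}^{(k+1)}. \tag{8}$$
Since $D$ commutes with $E_a^{(k)}$, the sum $[D,\Delta_k]$ telescopes to zero.

The operator $U_{a-1}$ also commutes with every $E_a^{(k)}$. Indeed,
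$$[U_{a-1},E_a]=\sum_{l,l'<a<m}W_{l'lm}\theta_{l'}\theta_l\theta_m=0$$
by symmetry in $l$ and $l'$.

For $k\ge1$ put $\gamma_k=\sum_a[u_a,E_a]E_a^{(k-1)}$, so that $\sum_aE_a^{(k)}u_a=\Delta_k-\gamma_k$. Using (8) and summation by parts, we obtain
$$\begin{aligned}
\Big[D,\sum_aE_a^{(k-1)}U_{a-1}u_a\Big]
&=\sum_aE_a^{(k-1)}F_{a-1}u_a-\sum_aU_{a-1}\big(F_a^{(k)}-F_{a-1}^{(k)}\big)\\
&=k\sum_aE_a^{(k)}u_a+\sum_au_aF_a^{(k)}\\
&=(k+1)\Delta_k-k\gamma_k.
\end{aligned}$$

For $k\ge2$, since $[u_a,E_a]$ is a multiple of $\theta_a$, we also have
$$\Big[D,\sum_a[u_a,E_a]E_a^{(k-2)}U_{a-1}\Big]=-(k-1)\gamma_k.$$
Together these give $(k^2-1)\Delta_k\simeq0$.

For $k=1$ we get
$$2\Delta_1\simeq\gamma_1=-\sum_{l<a<m}W_{lam}\theta_l\theta_a\theta_m.$$
In $[\Delta_0,\Theta]$, a triple $l<a<m$ of positive indices occurs with coefficient $1-1+1$. A triple with $l\le0<a$ occurs with coefficient $1$. All other triples have $W_{lam}=0$, since $W$ is linear in $t$. Thus $\gamma_1=-[\Delta_0,\Theta]$. ∎

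## 5. Proof of Theorem 1

Identify $\operatorname{Hom}_A(\bar M,A)$ with $\bar K$ by making $t^\alpha\xi_I$ dual to $dx_I\,y^{(\alpha)}$, for increasing $I$. The transpose of the differential is $D$. The map $\bar\Phi$ is a quasi-isomorphism of nonnegatively graded projective $A$-complexes, so
$$\bar\Phi^*:\operatorname{Hom}_A(C(A),A)\to\bar K$$
is a quasi-isomorphism. It induces the isomorphism of the theorem.

### The product

Let $\bar N=(A\otimes_PC(P))\otimes\Gamma$, with differential $b+\sum_jt_j[f_j]$. As in Step 1, $\iota_x$ and $\pi_x$ are inverse $A$-linear homotopy equivalences between $\bar M$ and $\bar N$, and $\bar\Phi=\rho\iota_x$.

The $A$-dual of $\bar N$ is $C^*(P,A)[t]$. It is a dg algebra under the cup product, because precomposition with multiplication by $[f_j]$ is an odd derivation of that product. The map $\rho^*$ is restriction of cochains, so it is multiplicative. The cup product therefore corresponds on $H(\bar K)$ to
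$$(v,v')\longmapsto\iota_x^*(\pi_x^*v\cup\pi_x^*v').$$
For $i_1<\dots<i_k$ we have $\pi_x^*(\xi_{i_1}\cdots\xi_{i_k})=\partial_{i_1}\cup\dots\cup\partial_{i_k}$.

For arbitrary indices, the value of $\partial_{i_1}\cup\dots\cup\partial_{i_k}$ on a chain $w$ is the length-zero part of $s_{i_k}\cdots s_{i_1}w$. By (5),
$$s_i\big(e^h\epsilon_x\omega\big)=e^h\epsilon_x(\sigma_i\omega),\qquad
\sigma_i=\frac{\partial}{\partial(dx_i)}+(\partial_i^{[2]}W)\,dx_i+\sum_{1\le l<i}W_{il}\,dx_l.$$
The operators $\sigma_i$ satisfy the relations (2), and those relations are invariant under reversal of words. So the $A[t]$-linear map
$$\xi_{i_1}\otimes\dots\otimes\xi_{i_k}\longmapsto\iota_x^*(\partial_{i_1}\cup\dots\cup\partial_{i_k})$$
from the tensor algebra to $\bar K$ factors through the Clifford algebra. It fixes increasing monomials, because $\iota_x^*\pi_x^*=1$. The product above is therefore the Clifford product.

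### Residues

Let $V_0=P$, and let $V_j$ be the cokernel of $V_{j-1}\to V_{j-1}[1/f_j]$. These are modules over the Weyl algebra $\mathcal D=R\langle x_i,\partial_i\rangle$, and $V_n=H^n_{(f)}(P)$.

We use the following standard facts ([Ha, III.9], [Con, Appendix A]; see also [SS]). The residue symbol defines an $R$-linear map
$$\operatorname{Res}:V_n\to R,\qquad \frac{g}{f_1^{k_1}\cdots f_n^{k_n}}\longmapsto\operatorname{Res}\begin{bmatrix}g\,dx_1\cdots dx_n\\ f_1^{k_1},\dots,f_n^{k_n}\end{bmatrix},$$
with two properties:

- $\operatorname{Res}\circ\partial_i=0$ for every $i$.
- $\lambda(g)=\operatorname{Res}(g/f_1\cdots f_n)$ is a Frobenius form on $A$.

No noetherian hypothesis is needed. The presentation of $A$ and its finiteness descend to a finitely generated subring of $R$, and residues commute with base change.

Make $P^\vee=\operatorname{Hom}_R(P,R)$ a $\mathcal D$-module by $(x_i\psi)(g)=\psi(x_ig)$ and $(\partial_i\psi)(g)=-\psi(\partial_ig)$. The map
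$$V_n\to P^\vee,\qquad v\mapsto\big(g\mapsto\operatorname{Res}(gv)\big) \tag{9}$$
is then $\mathcal D$-linear, and it sends $1/f_1\cdots f_n$ to $\lambda$.

For a $\mathcal D$-module $V$, put $K(V)=V[t]\otimes\Lambda(e,\xi)$. This is an $\mathcal O$-module, and hence a complex with differential $D$. We have $K(P)=K$.

**Lemma 6.** *Let $T\in\mathcal O$ be odd with $[D,T]=0$. The chain map*
$$J:K\to K(P^\vee),\qquad v\mapsto\lambda\,v\,e_1\cdots e_n$$
*commutes with $T$ on cohomology.*

*Proof.* In $K(V_{j-1}[1/f_j])$ we have
$$D(ve_j/f_j)=(Dv)e_j/f_j+(-1)^{|v|}v.$$
This shows that $K(V_{j-1}[1/f_j])$ is acyclic. It also shows that $v\mapsto ve_j/f_j$ defines a chain map $J_j:K(V_{j-1})\to K(V_j)$.

If $v$ is a cocycle, the same formula shows that
$$T(ve_j/f_j)-(Tv)e_j/f_j$$
is a cocycle in $K(V_{j-1}[1/f_j])$. It is therefore a coboundary. So $J_j$ commutes with $T$ on cohomology. The map $J$ is $J_n\cdots J_1$ followed by the $\mathcal O$-linear map induced by (9). ∎

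### The BV operator

Identify $K(P^\vee)$, up to a shift of degree, with the graded $R$-dual of $M$ by
$$\big\langle\psi\,t^\alpha\xi_I,\ g\,t^{-\beta-\mathbf 1}dz_{I'}\big\rangle=\psi(g)\,\delta_{\alpha\beta}\,\delta_{II'}.$$
Here $I,I'$ are increasing subsets of $\{1-n,\dots,n\}$. The transposes of $z_a$, $dz_a$ and $\partial_a$ are $z_a$, $\theta_a$ and $-\partial_a$. Transposition reverses products. Hence the transpose of $dW$ is $D$, and the transpose of $\mathcal B$ is $-\Delta_W$.

The map $J$ factors through a map $\bar J:\bar K\to K(P^\vee)$. By the definitions of the pairings, every Hochschild cochain $\phi$ satisfies
$$\lambda\circ\phi\circ\Phi=\bar J(\bar\Phi^*\phi).$$
The map $\phi\mapsto\lambda\circ\phi$ is an isomorphism onto $\operatorname{Hom}_R(C(A),R)$. The map $\Phi$ is an $R$-linear homotopy equivalence, since its source and target are nonnegatively graded and projective. Therefore $\bar J$ and $J$ are quasi-isomorphisms.

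Let $\phi$ be a cocycle. By (1) and Theorem 3, the following equalities hold in cohomology:
$$\bar J\bar\Phi^*(\Delta\phi)=-\lambda\phi B\Phi=-\lambda\phi\Phi\mathcal B=\Delta_W\big(\bar J\bar\Phi^*\phi\big).$$
By Lemmas 5 and 6, $J$ commutes with $\Delta_W$ on cohomology. Hence $\Delta$ corresponds to $\Delta_W$ on $H(K)$.

The statement about other Frobenius forms follows directly from (1). ∎

## 6. Proof of Theorem 2

### Part (a)

Grade $K$ by the number of odd variables. Since $H(K)=H(\bar K)$, the cohomology lies in degrees $0,\dots,n$ for this grading. The operator $\Delta_k$ lowers it by $2k+1$. The remaining assertion is in Lemma 5.

### Part (b)

If $k\ge2$ and $2k+1\le n$, then $k+1\le\lceil n/2\rceil$, so $k^2-1$ is invertible. By (a) and Lemma 5, on cohomology
$$\Delta=\Delta_0+\Delta_1=\Delta_0+\tfrac12[\Theta,\Delta_0]=e^{\Theta/2}\Delta_0e^{-\Theta/2}.$$
The last equality holds because $\Delta_0$ has order one in the $\partial_a$.

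It remains to treat the product. Use primes and double primes for the two factors of $K\otimes_RK$. Let $\mu:K\otimes_R K\to K$ be the exterior product, and put
$$\Pi=\sum_{i,l\ge1}W'_{il}\,\theta_l''\theta_i'.$$
The usual reordering (Wick) formula for the Clifford algebra (2) writes its product on $\bar K$ as
$$\mu\circ\exp\Big(\sum_{i>l\ge1}W'_{il}\,\theta_l''\theta_i'+\sum_{i\ge1}(\partial_i^{[2]}W)'\,\theta_i''\theta_i'\Big).$$
Since $\theta_i\mu=\mu(\theta_i'+\theta_i'')$, it follows that
$$e^{-\Theta/2}\big(e^{\Theta/2}v\cdot e^{\Theta/2}w\big)=\mu\,e^{\Pi/2}(v\otimes w).$$
The right side is already defined on $K\otimes K$.

Put $\Sigma=\sum_{l\ge1}\theta_l''\partial_l'+\sum_{a\le0}\theta_a'\partial_a''$. Then
$$[D'+D'',\Sigma]=\Pi+\sum_{a\le0<l}(W'_{al}-W''_{al})\,\theta_l''\theta_a'.$$
The last sum is killed by $\mu\Pi^{(k-1)}$. So $\mu\Pi^{(k-1)}\Sigma$ is a null-homotopy of $k\,\mu\Pi^{(k)}$ for $k\ge1$. Also $\Pi^{(k)}=0$ for $k>n$. When $n!$ is invertible, $\mu e^{\Pi/2}$ and $\mu$ therefore induce the same product on cohomology. Thus $e^{\Theta/2}$ is the required BV isomorphism.

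### Part (c)

Put $X=\{1,\dots,2p-1\}$ and $Y=\{2p,\dots,3p-2\}$, so that $|Y|=p-1$. Take variables $x_a$ for $a\in X\cup Y$, followed by variables $q_{il}$ for $(i,l)\in X\times Y$. Let
$$A=\mathbb F_p[x_a,q_{il}]\big/\big(x_a^p,\ \ x_ix_l+q_{il}^p\big).$$
This is a finite complete intersection. Let $t_{il}$ be the variable attached to the equation $x_ix_l+q_{il}^p$.

We construct a cycle in the subcomplex $\Omega_P\otimes\Gamma$ of $M$. On this subcomplex every $dt_j$ acts as zero, so
$$dW=\sum_{i\in X,\,l\in Y}t_{il}(x_i\,dx_l+x_l\,dx_i),\qquad
\mathcal E_a=\sum_{1\le i<a,\ l\in Y}t_{il}\,dx_l\,dx_i\quad(a\in X).$$

Let $\mathsf i_a$ be contraction with $\partial/\partial x_a$. Put $\mathsf i_X=\sum_{a\in X}x_a\mathsf i_a$ and $\mathrm{vol}=dx_1\cdots dx_{3p-2}$. For an injection $\tau$ from a subset of $Y$ into $X$, put
$$w_\tau=\Big(\prod_{l\in\operatorname{dom}\tau}\mathsf i_{\tau(l)}\mathsf i_l\Big)(\mathrm{vol})\cdot y^{(\tau)}.$$
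Here $y^{(\tau)}$ has exponent one at the pairs $(\tau(l),l)$ and zero elsewhere. Let $w$ be the sum of the $w_\tau$ with domain $Y$, and let $w^l$ be the sum of those with domain $Y\setminus\{l\}$. Define
$$\zeta=\mathsf i_Xw.$$

*The element $\zeta$ is a cycle.* We have $t_{il}w=\mathsf i_i\mathsf i_lw^l$. Therefore
$$dW\wedge\zeta=\sum_{l\in Y}\Big(dx_l\,\mathsf i_X\mathsf i_X-x_l\Big(\sum_{i\in X}dx_i\,\mathsf i_i\Big)\mathsf i_X\Big)\mathsf i_lw^l.$$
The first term vanishes because $\mathsf i_X^2=0$. In the second, $\sum_{i\in X}dx_i\mathsf i_i$ counts the factors $dx_i$ with $i\in X$. Each term of $\mathsf i_X\mathsf i_lw^l$ has $(2p-1)-(p-2)-1=p$ such factors. So the second term vanishes too.

*The value of $\mathcal B\zeta$.* Write $\mathcal B_k=\sum_a\mathcal E_a^{(k)}dz_a\partial_a$. Then
$$\mathcal B_k\zeta=\sum_{a\in X}\mathcal E_a^{(k)}\,dx_a\,\mathsf i_a\,w.$$
The operator $dx_a\mathsf i_a$ fixes $w_\tau$ if $a\notin\operatorname{im}\tau$, and kills it otherwise. The operator $t_{il}\,dx_l\,dx_i$ deletes $l$ from the domain of $\tau$ if $\tau(l)=i$, and kills $w_\tau$ otherwise. No signs arise. In particular, $\mathcal B_k\zeta=0$ for $k\ge p$.

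Fix $k\le p-1$ and an injection $\tau$ whose domain omits $k$ elements of $Y$. The set $X\setminus\operatorname{im}\tau$ has $p+k$ elements. The coefficient of $w_\tau$ in $\mathcal B_k\zeta$ counts the ways to choose $a$ in this set and to inject the $k$ omitted elements into the part of it below $a$. This number is
$$k!\binom{p+k}{k+1}=\frac{p(p+1)\cdots(p+k)}{k+1}.$$
Modulo $p$, it is zero for $k<p-1$, and it is $(p-1)!=-1$ for $k=p-1$. Hence
$$\mathcal B_0\zeta=0,\qquad \mathcal B\zeta=\mathcal B_{p-1}\zeta=-\mathrm{vol}\cdot y^{(0)}. \tag{10}$$

Let $\ell:M\to\mathbb F_p$ take the coefficient of $\mathrm{vol}\cdot y^{(0)}$ and evaluate it at $x=q=0$. It kills boundaries, because $dW$ vanishes there. So $\mathcal B_{p-1}\ne0$ on $H(M)$.

Now let $\mathcal G$ be the $2$-form whose transpose is $G$. The operator $e^{\mathcal G}\mathcal Be^{-\mathcal G}-\mathcal B$ is multiplication by a polynomial form, and $\zeta$ vanishes at $x=q=0$. By (10),
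$$\ell\big((e^{\mathcal G}\mathcal Be^{-\mathcal G}-\mathcal B_0)\zeta\big)=-1.$$
Transposing, we see that $\Delta_{p-1}$ and $e^{-G}\Delta_We^G-\Delta_0$ are nonzero on $H(K(P^\vee))$. Since $J$ is a quasi-isomorphism, Lemma 6 shows that they are nonzero on $H(K)$. ∎

## 7. One variable, and complex projective spaces

**Corollary 7.** *Let $R$ be any commutative ring, $f\in R[x]$ a monic polynomial, and $A=R[x]/(f)$. Then*
$$HH^0(A)=A,\qquad HH^{2k}(A)=A/(f')\cdot t^k\ \ (k\ge1),\qquad HH^{2k+1}(A)=\operatorname{Ann}_A(f')\cdot t^k\xi,$$
*with products determined by $\xi^2=(\partial^{[2]}f)\,t$. The BV operator of the residue form vanishes in even degrees. If $af'=rf$ in $R[x]$, then*
$$\Delta(a\,t^k\xi)=\big(a'-(k+1)r\big)\,t^k.$$

*Proof.* In $\bar K$ we have $D\xi=f't$, which gives the groups. There are only two variables $z_a$, so $\Delta_W=\partial_x\partial_\xi+\partial_t\partial_e$. Even classes lift to $R[t,x]\subset K$, where $\Delta_W$ vanishes. The class $at^k\xi$ lifts to the cocycle $at^k\xi-rt^{k+1}e$, and applying $\Delta_W$ gives the formula. ∎

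Take $f=x^{m+1}$ and $u=x\xi$. With $a=x^{l+1}$ and $r=(m+1)x^l$, we get
$$\Delta(t^kux^l)=\big(-(k+1)m-k+l\big)\,t^kx^l.$$
This is the formula of Yang's main theorem. If $m+1=0$ in $R$, then $a=x^l$ and $r=0$ give his second formula, $\Delta(t^k\xi x^l)=l\,t^kx^{l-1}$.

Now let $m\ge1$ and $A=H^*(\mathbb CP^m;\mathbb Z)$, so that
$$HH^*(A)=\mathbb Z[x,u,t]/\big(x^{m+1},\,u^2,\,ux^m,\,(m+1)x^mt\big).$$
In the loop homology grading, $x,u,t$ have degrees $-2,-1,2m$. The loop homology ring $\mathbb H_*(L\mathbb CP^m;\mathbb Z)$ has the same presentation. Hepworth [He, Theorem A] showed that, for suitable generators $\mathsf c,\mathsf w,\mathsf v$ in place of $x,u,t$, its BV operator vanishes on even classes and satisfies
$$\mathsf c^l\mathsf w\mathsf v^k\longmapsto\big(m-l+k(m+1)\big)\mathsf c^l\mathsf v^k+(k+1)\tbinom{m+1}{2}\mathsf c^{m+l}\mathsf v^{k+1}. \tag{11}$$
He deduced that it is not isomorphic to Yang's BV algebra when $m$ is odd. The discrepancy disappears if the unit $g$ of Theorem 1 is allowed a component of positive Hochschild degree.

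**Corollary 8.** *Put $g=1+\binom{m+1}{2}x^mt$. For every $m\ge1$, the BV algebra $\mathbb H_*(L\mathbb CP^m;\mathbb Z)$ is isomorphic to $(HH^*(A),\,g^{-1}\Delta g)$. In particular, it is isomorphic to $HH^*(A)$ as a Gerstenhaber algebra.*

*Proof.* Put $\beta=g-1$. It is annihilated by $2$, $m+1$, $x$, $u$ and $\beta$. Hence $g^2=1$, and
$$\mathsf c\mapsto x,\qquad \mathsf w\mapsto-u,\qquad \mathsf v\mapsto gt$$
is a graded ring isomorphism. Use it to identify the two rings, so that $\beta=\binom{m+1}2\mathsf c^m\mathsf v$.

The operator $g^{-1}\Delta g$ kills even classes. With $d=m-l+k(m+1)$,
$$g^{-1}\Delta(g\,\mathsf c^l\mathsf w\mathsf v^k)=d\,g\,x^lt^k=d\,g^{k+1}\mathsf c^l\mathsf v^k=d\,\mathsf c^l\mathsf v^k+(k+1)\,d\beta\,\mathsf c^l\mathsf v^k.$$
If $l>0$ then $\beta\mathsf c^l=0$, and if $l=0$ then $d\beta=\beta$. So this is (11).

Since $\Delta g=0$, the difference $g^{-1}\Delta g-\Delta=\pm g^{-1}\{g,-\}$ is a derivation. The two operators therefore generate the same bracket. ∎

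The idea of correcting the duality by a higher term is due to Poirier and Tradler [PT], who treated $S^2$ with $\mathbb F_2$ coefficients. They derive their correction from a local construction on cochains. Ours is obtained by comparison with Hepworth's theorem.
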